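\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\om}{\omega}
\newcommand{\ci}{\frac{1}{2\pi i}\oint}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\begin{center}
{\large\bf Universal scaling limits of multi-matrix models,\\ and stability of all the $(p,q)$ minimal models}
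\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every $(p,q)$ minimal model coupled to gravity is a stable universality class of formal multi-matrix models. Start from a $(p,q)$ critical point of the 2-matrix model, and perturb the potential by an arbitrary small polynomial in any number of non-commuting matrices, so that exact solvability is lost. The critical point persists along a manifold whose codimension is the number of relevant primary fields in the Kac table. Transversally to it there are analytic scaling fields with the KPZ exponents. In every genus, the correlation functions converge to those of the $(p,q)$ model, which are given by determinantal formulae. As a consequence, every polynomial model of at least two matrices can be tuned to every $(p,q)$ limit.
\end{abstract}

\tableofcontents

\section{Introduction}

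A double scaling limit is called universal because it should not depend on the details of the potential. We prove this for all the minimal models $(p,q)$, with $p>q\geq2$ coprime, in the space of polynomial potentials in several non-commuting matrices.

In physics, the $(p,q)$ models were obtained from chains of matrices and from the 2-matrix model \cite{Dou,DKK}, see \cite{DGZ} for a review. Berg\`ere and Eynard \cite{BE} identified the scaling limits of the 1-matrix model with the determinantal correlators of the $(2m+1,2)$ models, and raised the problem of treating multi-matrix models and general $(p,q)$. For the 2-matrix model the ingredients are available: the topological recursion \cite{CEO}, its singular limits \cite{EO}, and the determinantal formulae for $q>2$ \cite{BBE}.

These results rely on a reduction to eigenvalues, which is not available once the potential contains general words such as $M_1^2M_2^2M_1M_2$ or $M_1M_3M_2M_3$. For general potentials, the genus expansion converges term by term at small coupling \cite{GMS}, and the sine and Airy laws survive small perturbations of convex models \cite{FG}, but these statements concern non-critical points. At critical points, multi-trace perturbations of the 1-matrix model have been studied \cite{DDSW,HKP}. On a flat lattice, stability under non-integrable perturbations is known for the Ising model \cite{GGM}, where one can expand around free fermions.

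\medskip
Our main result is theorem \ref{main}. Near a $(p,q)$ critical point of the 2-matrix model, in the space of \emph{all} potentials of bounded degree in $r\geq2$ matrices, it says the following.
\begin{itemize}
\item There are independent analytic functions $t_k$ of the couplings, indexed by
\begin{equation}
\cK=\{k:\ 0<k<p+q,\ \ p\nmid k,\ \ q\nmid k\},
\end{equation}
whose common zeros form the critical manifold.
\item In the regime $t_k\sim\delta^{p+q-k}$, $N\sim\delta^{-p-q}$, $\delta\to0$, each term of the topological expansion tends to the corresponding term of the $(p,q)$ model. All the remaining couplings only change normalizations.
\end{itemize}
The statement is genus by genus, as in \cite{BE}, and it is about formal matrix integrals and their analytic continuation in the couplings. We make no claim about convergent integrals at finite $N$.

The proof has three steps. We first rewrite the model exactly as a 2-matrix model with a multi-trace potential, which gives it a spectral curve. We then show that each multi-trace insertion costs a power of $\delta$. Finally we construct the $t_k$'s from periods of the spectral curve. The idea of trading matrices for multi-trace terms appears in \cite[Appendix A]{Bor}, and our graph expansion is of the kind used in \cite{Bor,BS}. The description of times as periods is Krichever's \cite{Kri}.

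\subsection{Examples: relevant fields}

The primary fields of the $(p,q)$ model are labelled by the integers $k=|ip-jq|$ with $0<i<q$ and $0<j<p$. Their conformal weights are $(k^2-(p-q)^2)/4pq$. The relevant ones, of weight less than $1$, are exactly those with $k\in\cK$. For instance:
\begin{center}
\begin{tabular}{llll}
model & $(p,q)$ & $\cK$ & weights\\ \hline
pure gravity & $(3,2)$ & $1$ & $0$\\
Lee--Yang & $(5,2)$ & $1,3$ & $-1/5,\ 0$\\
Ising & $(4,3)$ & $1,2,5$ & $0,\ 1/16,\ 1/2$\\
tricritical Ising & $(5,4)$ & $1,2,3,6,7$ & $0,\ 3/80,\ 1/10,\ 7/16,\ 3/5$
\end{tabular}
\end{center}
The scaling $t_k\sim t_1^{(p+q-k)/(p+q-1)}$ is the one predicted by KPZ \cite{KPZ,DGZ}. Thus, although the number of words grows exponentially with their length, they produce no relevant perturbation outside the Kac table.

Throughout, $\kappa=p+q$.

\subsection{Formal multi-matrix models}

Let $M_1,\dots,M_r$ be $N\times N$ matrices and $\hbar=s/N$. We consider
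\begin{equation}\label{model}
Z=\int_{\rm formal}dM\,\exp\frac1\hbar\tr\Big(-M_1M_2-\frac12\sum_{a\geq3}M_a^2+V_1(M_1)+V_2(M_2)+U(M_1,\dots,M_r)\Big).
\end{equation}
Here $V_1,V_2$ are polynomials and $U$ is a non-commutative polynomial, all with complex coefficients and no constant term. We expand in $V_1,V_2,U$ and apply Wick's rule, with $Z=1$ at order zero. The non-zero propagators are
$$\langle(M_1)_{ij}(M_2)_{kl}\rangle=\langle(M_a)_{ij}(M_a)_{kl}\rangle=\hbar\,\delta_{il}\delta_{jk},\qquad a\geq3.$$
We fix bounds $\deg V_1\leq d+1$ and $\deg V_2,\deg U\leq D$, where $D\geq p$ is as large as we wish. The space of couplings $\lambda=(s,V_1,V_2,U)$ is denoted $\Lambda$. The topological expansion is
\begin{equation}
\ln Z=\sum_g\hbar^{2g-2}\hat F_g,\qquad
\Big\langle\prod_{i=1}^n\tr\frac1{x_i-M_1}\Big\rangle_c=\sum_g\hbar^{2g-2+n}W_{g,n}(x_1,\dots,x_n).
\end{equation}
We set $\hat\om_{g,0}=\hat F_g$ and, for $n\geq1$,
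\begin{equation}
\hat\om_{g,n}=W_{g,n}\,dx_1\cdots dx_n+\delta_{g,0}\delta_{n,1}\,dV_1(x_1)+\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
\end{equation}
These are generating series of coloured maps. By \cite{BC},
\begin{equation}\label{count}
\#\{\text{rooted maps of genus $g$ with $E$ edges}\}\leq C_g\,13^E .
\end{equation}
Hence they converge for large $x_i$ and for $\lambda$ in a neighbourhood, independent of $g$, of the Gaussian point $(1,0,0,0)$.

\subsection{Spectral invariants}

Let $x(z),y(z)$ be analytic functions on a domain of $\mathbb C$. Assume that $dx$ has finitely many zeros, that they are simple, and that $dy$ does not vanish there. Let $z\mapsto\bar z$ be the local involution preserving $x$ near such a zero. The spectral invariants $\om_{g,n}[x,y]$ of \cite{EO} are defined by $\om_{0,1}=y\,dx$, $\om_{0,2}=dz_1dz_2/(z_1-z_2)^2$ and
\begin{multline}\label{TR}
\om_{g,n+1}(z_0,J)=\sum_{dx(a)=0}\Res_{z=a}\frac{\frac12\int_{\bar z}^z\om_{0,2}(z_0,\cdot)}{(y(z)-y(\bar z))\,dx(z)}
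\Big[\om_{g-1,n+2}(z,\bar z,J)\\
+{\sum_{h,\,I\subset J}}'\om_{h,1+|I|}(z,I)\,\om_{g-h,1+n-|I|}(\bar z,J\setminus I)\Big],
\end{multline}
where the prime excludes the terms containing $\om_{0,1}$. For $g\geq2$,
\begin{equation}\label{Fg}
F_g=\om_{g,0}=\frac1{2-2g}\sum_a\Res_{z=a}\Phi\,\om_{g,1},\qquad d\Phi=y\,dx.
\end{equation}
The form $\om_{g,1}(z)+\om_{g,1}(\bar z)$ has no pole at $a$, so adding an analytic function of $x$ to $\Phi$ does not change the residue.

We need the formula which exchanges $x$ and $y$, but only through its shape. Write $\om^\vee_{g,n}=\om_{g,n}[y,x]$.

\begin{theorem}[{proved in \cite[Section 1.5]{ABDKS}}]\label{swap}
Let $x,y$ be rational functions such that the zeros of $dx$ and $dy$ are simple, distinct, and away from the poles. For $n\geq1$ and $2g-2+n>0$, the form $\om_{g,n}[x,y]$ is a finite linear combination, with universal coefficients, of terms
\begin{equation}\label{swapterm}
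\prod_{i=1}^n\Big(dx_i\,\partial_{x_i}^{k_i}\,\frac{dy_i}{dx_i}\Big)\prod_e G_e .
\end{equation}
Each $G_e$ is obtained by applying $r_e$ derivatives $\partial_y$ to $\om^\vee_{h_e,m_e}/\prod dy$, and then taking its $m_e\geq1$ arguments among $z_1,\dots,z_n$. If the two arguments of an $\om^\vee_{0,2}$ are made equal, $dy\,dy'/(y-y')^2$ is subtracted first. The form $\om^\vee_{0,1}$ occurs only with $r_e\geq2$. The factors $G_e$ connect $z_1,\dots,z_n$, and $k=\sum_i k_i$ satisfies
\begin{equation}\label{swapcount}
k=\sum_e(m_e+r_e)-n,\qquad \sum_e(2-2h_e-m_e)=2-2g-n+k .
\end{equation}
The only term with $k=0$ is $(-1)^n\om^\vee_{g,n}$.
\end{theorem}

\subsection{The 2-matrix model and its critical points}

For $U=0$, the model \eqref{model} is the 2-matrix model. Its spectral curves are
\begin{equation}\label{curve}
y(z)=z+\sum_{j=0}^d\alpha_jz^{-j},\qquad x(z)=\frac\gamma z+\sum_{j=0}^{D-1}\beta_jz^j,\qquad\gamma\neq0 .
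\end{equation}
The couplings are read from the curve by
\begin{equation}\label{couplings}
y-V_1'(x)\underset{z\to0}{=}O(z),\qquad x-V_2'(y)\underset{z\to\infty}{=}O(1/z),\qquad s=\ci x\,dy .
\end{equation}
Let $\cP$ be the connected manifold of these curves with $s\neq0$. It has coordinates $(\alpha,\gamma,V_2)$. The Gaussian curve is $x=1/z$, $y=z$.

\begin{theorem}[proved in \cite{CEO}, see also \cite{BCCG}]\label{2MM}
Let $U=0$, and take a generic curve near the Gaussian one. For $n\geq1$, $\hat\om_{g,n}$ is the expansion of $\om_{g,n}[x,y]$ at $z_i=0$, and the correlators of $M_2$ are the expansions of $\om_{g,n}[y,x]$ at $z_i=\infty$. For $g\geq2$, $\hat F_g-F_g[y,x]$ is a constant multiple of $s^{2-2g}$.\footnote{The integration constant can be checked as follows. By the variational formula of \cite{EO}, the difference does not depend on $V_2$. At $V_2=0$, its derivatives in $V_1$ are, up to sign, the residues at $z=0$ of $x^j\om_{g,1}[y,x]$ with $j\leq d+1$. They vanish for $g\geq2$, because the exchange formula with $x=s/z$ gives $\om_{g,1}[y,x]=O(z^{(2g-1)(d+1)})\,dz/z$. Homogeneity fixes the power of $s$.}
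\end{theorem}

\begin{definition}\label{defcrit}
A curve of $\cP$ is $(p,q)$-critical if $\alpha_d\neq0$ and there is a point $z_c$ such that:
\begin{itemize}
\item $dy$ has a zero of order $q-1$ at $z_c$, and its other zeros are simple and are not zeros of $dx$;
\item for some analytic function $\varphi$ with $\varphi'(y(z_c))\neq0$, the function $x-\varphi(y)$ has a zero of order exactly $p$ at $z_c$.
\end{itemize}
\end{definition}

This is the generic way for the resolvent to have a singularity $(x-x_c)^{p/q}$.

\medskip\noindent{\bf Example.} Such curves exist for every $(p,q)$. Take $d=q-1$ and
$$y'(z)=z^{-q}(z-1)^{q-1}(z+q-1).$$
Take $\gamma=1$, and choose the $\beta_j$'s by interpolation so that $x=y-(z-1)^p+O((z-1)^{p+1})$. Adding a generic multiple of $(z-1)^{p+1}$ to $x$ ensures $x'(1-q)\neq0$ and $s\neq0$.

\section{Minimal models}

\subsection{Spectral curves and times}

The $(p,q)$ model is defined by the string equation $[P,Q]=\hbar$ between differential operators of orders $p$ and $q$. Its classical spectral curve is a pair of monic polynomials $X(\zeta),Y(\zeta)$ of degrees $q$ and $p$. After translating $\zeta$ and $X$, and adding a polynomial in $X$ to $Y$, it takes the form
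\begin{equation}\label{XY}
X=\zeta^q+\sum_{j=1}^{q-2}A_j\zeta^j,\qquad Y=e_p+\sum_{0<k<p,\ q\nmid k}B_k\,e_k,
\end{equation}
where $e_{lq+j}=\zeta^jX^l$ for $0\leq j<q$. There are $|\cK|$ parameters $(A,B)$. We give $A_j$ the weight $q-j$ and $B_k$ the weight $p-k$.

We call $(X,Y)$ \emph{regular} if the zeros of $X'$ are simple and are not zeros of $Y'$. The amplitudes of the $(p,q)$ model are then the $\om_{g,n}[X,Y]$. For generic curves they are the coefficients of the WKB expansion of the determinantal correlators of the $q\times q$ Lax system \cite{BE,BBE}. We use this fact only to interpret the limit.

The times are
\begin{equation}\label{times}
T_k=\ci(X-\eta)^{-k/q}\,Y\,dX,\qquad k\in\cK .
\end{equation}
The contour is a large circle, and $\eta$ is fixed by requiring that the same integral vanish for $k=p$. That integral is affine in $\eta$ with slope $p$. So $\eta$ and $T_k$ are homogeneous polynomials in $(A,B)$, of weights $q$ and $\kappa-k$.

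\subsection{First integrals of the string equation}

\begin{lemma}\label{lemT}
\begin{enumerate}
\item[(a)] The $T_k$'s are local coordinates wherever $X'$ and $Y'$ are coprime.
\item[(b)] There is such a point with $T_1\neq0$ and $T_k=0$ for all $k>1$.
\item[(c)] A homogeneous polynomial $G(A,B)$ for which $\partial G/\partial T_1$ is constant is a polynomial in the $T_k$'s.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar X=X-\eta$. For a variation of $(A,B)$, denoted by a dot,
$$\dot T_k=\ci\bar X^{-k/q}\,\theta\,d\zeta,\qquad\theta=\dot YX'-\dot{\bar X}Y',\qquad\deg\theta\leq\kappa-2 .$$
This integral is zero for $k=p$ by the choice of $\eta$, and for $k\geq\kappa$ by degree. If it is also zero for all $k\in\cK$, then the expansion of the polynomial $\int\theta$ in $\bar X^{1/q}$ has no positive fractional power. In that case $\theta=f(\bar X)X'$ for a polynomial $f$.

(a) If all the $\dot T_k$ vanish, $X'$ divides $\dot{\bar X}Y'$, and hence divides $\dot{\bar X}$. As $\deg\dot{\bar X}\leq q-2$, we get $\dot{\bar X}=0$. Then $\dot Y=f(\bar X)$, which forces $\dot Y=0$ by \eqref{XY}.

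(b) The $|\cK|-1$ homogeneous equations $T_k=0$, $k>1$, have a solution $(A,B)\neq0$. Take for the variation the Euler vector field. Then $\theta=pYX'-q\bar XY'$ and $\dot T_k=(\kappa-k)T_k$. Applying the first paragraph to $\theta-(\kappa-1)T_1$ gives
$$pYX'-q\bar XY'=(\kappa-1)T_1+f(\bar X)X' .$$
Since $q\nmid p$, we can remove $f$ by replacing $Y$ with $\bar Y=Y-g(\bar X)$, where $\deg g<p/q$. If $T_1=0$, this gives $\bar Y^q=\bar X^p$. By coprimality $\bar X=\zeta^q$ and $\bar Y=\zeta^p$, so $(A,B)=0$, a contradiction. Thus $T_1\neq0$, and the displayed identity shows that $X'$ and $Y'$ are coprime.

(c) Subtracting a multiple of $T_1$, we may assume $\partial G/\partial T_1=0$. Near the point of (b), $G$ is then a function of $(T_k)_{k>1}$ which is analytic at the origin. It satisfies Euler's relation with positive weights, so it is a polynomial.
\end{proof}

\section{The spectral curve of a multi-matrix model}

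We now fix a $(p,q)$-critical curve, with couplings $\lambda_c=(s_c,V_1^c,V_2^c,0)$. We also fix a connected, relatively compact open set $\cD\subset\cP$ containing it and the Gaussian curve.

\subsection{The 2-matrix model with an analytic potential}

Choose $\rho$, and then $R\geq2$, such that for all curves of $\cD$ the zeros of $dy$ lie in $|z|<\rho/2$, and $|y|\leq R/2$ on $|z|=\rho$. Let $\cB$ be the Banach space of series $v=\sum_{j\geq1}v_jy^j$ with norm $\sum_j|v_j|R^j$. In this section, contour integrals and Laurent projections $[\,\cdot\,]_{>0}$, $[\,\cdot\,]_{\geq0}$, $[\,\cdot\,]_{<0}$ refer to the circle $|z|=\rho$.

Let $\cE$ be the set of triples $(\alpha,\gamma,v)$, where $v\in\cB$ and $(\alpha,\gamma)$ comes from a point of $\cD$. Such a triple defines a curve on $0<|z|\leq\rho$, with $y$ as in \eqref{curve} and
\begin{equation}
x=\frac\gamma z+[v'(y)]_{\geq0}.
\end{equation}
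Taking $v=V_2$ embeds $\cD$ in $\cE$. We define $V_1$ and $s$ by \eqref{couplings}, and the moments by
\begin{equation}
m_j=\ci y^j\,x\,dy .
\end{equation}
A curve of $\cE$ is \emph{regular} if $s\,\alpha_d\neq0$, the $d+1$ zeros of $dy$ are simple, and $dx$ does not vanish at them.

To a tangent vector of $\cE$ we associate the form
\begin{equation}
\Theta=\dot x\,dy-\dot y\,dx .
\end{equation}
It does not depend on which local coordinate is held fixed in the variation, and $\dot m_j=\ci y^j\Theta$.

\begin{lemma}\label{lemTheta}
We have
\begin{equation}\label{Theta}
\Theta=d[\dot v(y)]_{>0}-d[\dot V_1(x)]_{<0}+\dot s\,\frac{dz}z .
\end{equation}
At a regular curve, $\Theta=0$ implies $\dot\alpha=\dot\gamma=0$. The couplings $(s,V_1,v)$ are local coordinates on $\cE$ at regular curves and at the Gaussian curve.
\end{lemma}

\begin{proof}
The function $x-v'(y)$ extends analytically outside the circle, where it is $s/z+O(z^{-2})$. Therefore $\Theta-d\dot v(y)=(\dot s/z+O(z^{-2}))\,dz$. In the same way, $y=V_1'(x)+O(z)$ shows that $\Theta+d\dot V_1(x)$ has at most a simple pole at $0$. These two facts give \eqref{Theta}.

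If $\Theta=0$ at a regular curve, then $\dot y$ vanishes at the $d+1$ zeros of $dy$. It is a polynomial of degree at most $d$ in $1/z$, so $\dot y=0$, and then $\dot x=0$. Hence $(\alpha,\gamma)\mapsto(s,V_1)$ is locally invertible at fixed $v$. At $v=0$ this can be seen directly, since $s=\gamma$ and $V_1'(x)=\sum_j\alpha_j(x/\gamma)^j$.
\end{proof}

On a regular curve, the forms $\om^\vee_{g,n}=\om_{g,n}[y,x]$ are defined by \eqref{TR}. The recursion for $[x,y]$ is not available, because we do not control all the zeros of $dx$. We use the exchange formula in its place, and define amplitudes $\cA_{g,n}$ as follows:
\begin{itemize}
\item $\cA_{0,1}=y\,dx$ and $\cA_{0,2}=\om_{0,2}$;
\item for $n\geq1$ and $2g-2+n>0$, $\cA_{g,n}$ is given by the formula of theorem \ref{swap};
\item for $g\geq2$, $\cA_{g,0}$ is $F_g[y,x]$ plus the multiple of $s^{2-2g}$ in theorem \ref{2MM}.
\end{itemize}
For $f\in\cB$, let $\nabla_f$ be the derivative in the direction $\dot v=f$, at fixed $s$, $V_1$ and $x_i=x(z_i)$.

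\begin{proposition}\label{propA}
The $\cA_{g,n}$'s are the analytic continuations, to the regular curves of $\cE$, of the amplitudes of the 2-matrix model with potentials $V_1,v$. The continued free energies satisfy, for all $g\geq0$,
\begin{equation}\label{der1}
\nabla_f\cA_{g,0}=\ci f(y)\,\om^\vee_{g,1}.
\end{equation}
Moreover
\begin{equation}\label{der2}
\nabla_f\cA_{0,1}=-d[f(y)]_{>0},\qquad\nabla_{f_1}\nabla_{f_2}\cA_{0,0}=\ci f_1(y)\,d[f_2(y)]_{>0}.
\end{equation}
\end{proposition}

\begin{proof}
In a Feynman graph of the 2-matrix model, each edge has one end on a $V_1$-vertex or on a boundary. A $v$-vertex of degree $j$ has weight $jv_j$, and $|jv_j|\leq\|v\|$. By \eqref{count}, the series are therefore analytic near $(s,V_1,v)=(1,0,0)$, with $v\in\cB$. For polynomial $v$, the claimed identities follow from theorems \ref{swap} and \ref{2MM} by analytic continuation from generic curves. Both sides are continuous in $v$, and polynomials are dense in $\cB$. Finally, \eqref{der2} follows from \eqref{Theta}.
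\end{proof}

The free energies $\cA_{0,0}$ and $\cA_{1,0}$ will appear only through their derivatives. The important feature of \eqref{der2} is that the planar Hessian is analytic and bounded on the whole of $\cE$, including the critical curves.

\subsection{Integrating out the perturbation}

Let $H(M_1,\dots,M_r)=\exp\frac1\hbar\tr(V_2(M_2)+U)$. Write $\mathbb E$ for the Gaussian average, and $\mathbb E'$ for the average over an independent copy $M'$. For any function $\phi$ of $M_1$ alone,
\begin{equation}\label{Psi}
\mathbb E[\phi(M_1)H]=\mathbb E[\phi(M_1)\Psi(M_2)],\qquad\Psi(M)=\mathbb E'\,H(M_1',M+M_2',M_3',\dots,M_r').
\end{equation}
Indeed, only the legs $M_2$ of $H$ can be contracted with $\phi$, and $\mathbb E'$ performs all the other contractions.

The logarithm of $\Psi$ is a sum over connected ribbon graphs with external legs $M$. Put $\mu_j=\hbar\tr M^j$, so that $\mu_0=s$. By Euler's formula, a graph of genus $h$ whose faces contain $j_1,j_2,\dots$ legs is proportional to $\hbar^{2h-2}\mu_{j_1}\mu_{j_2}\cdots$. Two $V_2$-vertices are never adjacent, so
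\begin{equation}
\ln\Psi=\frac1\hbar\tr V_2(M)+\sum_{h\geq0}\hbar^{2h-2}S_h(\mu;s,V_2,U),
\end{equation}
where $S_h$ collects the graphs of genus $h$ with at least one $U$-vertex.

\begin{lemma}\label{lemS}
For every $L$ there is an $\varepsilon>0$, independent of $h$, with the following property. Suppose that $|\mu_j|\leq LR^j$ for $j\geq0$, that $\|V_2\|\leq L$, and that $|U|<\varepsilon$. Then for each $k\geq0$ the array
$$R^{j_1+\dots+j_k}\,\frac{\partial^kS_h}{\partial\mu_{j_1}\cdots\partial\mu_{j_k}}$$
is an analytic function of $(\mu,s,V_2,U)$ with values in $\ell^1$, of norm $O(|U|)$.
\end{lemma}

\begin{proof}
In a graph with $n\geq1$ vertices $U$, each $V_2$-vertex is adjacent to one of them. So the graph has at most $(D+D^2)n$ half-edges. This also bounds its numbers of faces and of legs. View the legs as pendant edges and apply \eqref{count}. On the domain with $L$ replaced by $2L$, the sum of the absolute values of all monomials of $S_h$ is at most $C_h\sum_{n\geq1}(C|U|)^n$, where $C$ depends only on $L,R,D,r$. Cauchy's inequality for this majorant series gives the claim.
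\end{proof}

No smallness of $V_1$, $V_2$ or $s$ is needed here. This is what allows us to reach the critical points.

\subsection{The effective potential}

Let $\cQ=\cD\times\{|U|<\varepsilon\}$. For a point $(\alpha,\gamma,V_2,U)$ of $\cQ$, consider the following equation for $v\in\cB$:
\begin{equation}\label{fixed}
v=V_2+\sum_{j\geq1}\frac{\partial S_0}{\partial\mu_j}(m;s,V_2,U)\,y^j .
\end{equation}
Here $m$ and $s$ are those of the curve $(\alpha,\gamma,v)$. They are affine in $v$, with bounds uniform on $\cD$ for the norm $\sup_j|m_j|R^{-j}$. By lemma \ref{lemS}, for small $\varepsilon$ the right hand side is a contraction of the ball $\|v-V_2\|\leq1$. Its fixed point is analytic on $\cQ$, and equals $V_2$ when $U=0$.

The curve $(\alpha,\gamma,v)\in\cE$ is the \emph{spectral curve of the multi-matrix model}. It determines $s$ and $V_1$, and hence an analytic map between manifolds of equal dimension,
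$$\Pi:\cQ\to\Lambda,\qquad(\alpha,\gamma,V_2,U)\mapsto(s,V_1,V_2,U).$$
Let $\cQ^{\rm reg}$ be the set where the spectral curve is regular. It is obtained by removing proper analytic subsets, so it is open, dense and connected.

We take $\varepsilon$ small enough that the Hessians satisfy
\begin{equation}\label{half}
\|\partial_\mu^2S_0\|\;\|\nabla^2\cA_{0,0}\|\leq\tfrac12\qquad\text{on }\cQ .
\end{equation}

\begin{lemma}\label{lemlin}
For a tangent vector of $\cQ$ with image $\dot\lambda$ under $d\Pi$, the form $\Theta$ is a linear function of $\dot\lambda$, with coefficients analytic on all of $\cQ$. The map $\Pi$ is locally invertible on $\cQ^{\rm reg}$ and at the Gaussian point.
\end{lemma}

\begin{proof}
Differentiate \eqref{fixed}, using $\dot m_j=\ci y^j\Theta$ and \eqref{Theta}. We find that $(1-\partial_\mu^2S_0\,\nabla^2\cA_{0,0})\,\dot v$ is linear in $\dot\lambda$, with analytic coefficients. By \eqref{half} the same holds for $\dot v$, and hence for $\Theta$. The last assertion now follows from lemma \ref{lemTheta}.
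\end{proof}

\subsection{Topological expansion}

Consider connected bipartite graphs with black and white vertices. Each vertex carries a genus $h\geq0$, and the labels $1,\dots,n$ are distributed among the black vertices. The genus of the graph is its first Betti number plus the sum of the $h$'s. Each edge carries an index $j\geq1$, which is summed over. A vertex whose edges have indices $j_1,\dots,j_k$ has weight
\begin{equation}\label{weights}
\frac{\partial^kS_h}{\partial\mu_{j_1}\cdots\partial\mu_{j_k}}\quad\text{if it is white},\qquad
\nabla_{y^{j_1}}\cdots\nabla_{y^{j_k}}\cA_{h,|I|}(z_I)\quad\text{if it is black with labels }I.
\end{equation}
Put $\chi_u=2-2h-|I|-k$ for such a vertex $u$. For a graph of genus $g$,
\begin{equation}\label{euler}
\sum_u\chi_u=2-2g-n .
\end{equation}
A graph is \emph{reduced} if it has no unlabelled univalent vertex of genus $0$.

\begin{theorem}\label{thgraphs}
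Let $n\geq1$ or $g\geq2$. Then $\hat\om_{g,n}\circ\Pi$ continues analytically to $\cQ^{\rm reg}$, as a meromorphic form in the $z_i$'s. It is the sum, over reduced graphs $\Gamma$ of genus $g$ with $n$ labels, of the product of the weights \eqref{weights} divided by $|{\rm Aut}\,\Gamma|$. The weights are evaluated on the spectral curve, with $\mu=m$.
\end{theorem}

\begin{proof}
By \eqref{Psi}, our model is the 2-matrix model with an insertion of $\exp\sum_h\hbar^{2h-2}S_h$, and the resolvents of $M_1$ are unchanged. Inserting $\mu_j$ amounts to applying $\hbar^2\partial/\partial v_j$. Leibniz's rule then expresses $\hat\om_{g,n}$, as a formal series, as the sum over all connected graphs of genus $g$, with weights evaluated at $\mu=0$ and $v=V_2$.

Deleting unlabelled univalent vertices of genus $0$ repeatedly leaves a unique reduced graph. By Taylor's formula, the sum over the deleted trees shifts the argument of each white vertex to some $\mu$, and that of each black vertex to some $v$. Decomposing a tree at its root gives
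$$\mu_j=\nabla_{y^j}\cA_{0,0}(v),\qquad v=V_2+\sum_j\partial_{\mu_j}S_0(\mu)\,y^j .$$
This is \eqref{fixed}, whose formal solution in $U$ is unique. So the formula holds for formal series.

In a reduced graph with at least one edge, every $\chi_u$ is at most $0$. By \eqref{euler}, there are finitely many reduced graphs, up to the lengths of the chains of unlabelled bivalent vertices of genus $0$. After rescaling the indices by $R^j$, white weights are $\ell^1$ arrays and black weights are bounded arrays. Each edge has exactly one white end, so the sum over indices is bounded by the product of these norms. The sums over the lengths of the chains converge by \eqref{half}.

The sum over graphs is thus analytic near the Gaussian point, where the black weights are convergent series, and there it equals $\hat\om_{g,n}$. By proposition \ref{propA} it continues to $\cQ^{\rm reg}$.
\end{proof}

\section{Double scaling limit}

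\subsection{Local form of the curve}

Consider curves of $\cE$ near the critical one. By the normal form for deformations of $w^q$, there is a coordinate $w$ near $z_c$, depending analytically on the curve, such that
$$y=y_0+w^q+\sum_{j=1}^{q-2}a_jw^j .$$
Put $\tilde e_{lq+j}=w^j(y-y_0)^l$ for $0\leq j<q$. Weierstrass division gives a unique expansion
$$x=\varphi(y)-c\,\Big(\tilde e_p+\sum_{k\neq p,\ q\nmid k}b_k\,\tilde e_k\Big),$$
where $\varphi$, $c$ and the $b_k$'s are analytic in the curve. We have $c\neq0$ and $\varphi'(y_0)\neq0$. Write $b=(b_k)_{k<p}$. At the critical curve, $a=b=0$.

The functions $(a,b)$ have independent differentials there, already on $\cP$. Indeed, varying $\alpha$ changes the $(q-2)$-jet of $y$ at $z_c$ arbitrarily. At fixed $\alpha$, varying $\beta$ changes the $(p-1)$-jet of $x$ arbitrarily, since $D\geq p$. So we can complete $(a,b)$ to analytic coordinates $(a,b,\sigma)$ on $\cE$, with $\sigma$ in a Banach space.

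We rescale by
\begin{equation}\label{blow}
a_j=\delta^{q-j}A_j,\qquad b_k=\delta^{p-k}B_k,\qquad w=\delta\,\zeta .
\end{equation}
With $(X,Y)$ as in \eqref{XY}, this gives
\begin{equation}\label{local}
y=y_0+\delta^qX(\zeta),\qquad x=\varphi(y)-c\,\delta^p\big(Y(\zeta)+O(\delta)\big).
\end{equation}
We keep $(X,Y)$ near a fixed regular pair, and $\sigma$ near its critical value. The curve is then regular for small $\delta\neq0$.

A point $z$ is called \emph{near} if it is described by a bounded $\zeta$ with $X'(\zeta)\neq0$. It is called \emph{far} if it stays away from $z_c$ and from the zeros of $dy$. Different arguments of a form are kept distinct. We say that a function or a form has \emph{order at least $\ell$} if its product with $\delta^{-\ell}$ is analytic up to $\delta=0$. The variables are $\delta,A,B,\sigma$, the coordinates $\zeta$ of near points, and the coordinates $z$ of far points.

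\subsection{Limits of spectral invariants}

\begin{lemma}\label{lemvee}
Let $n\geq1$ and $\chi=2-2g-n\leq0$. If all its arguments are near,
$$\om^\vee_{g,n}=(-c\,\delta^\kappa)^{\chi}\big(\om_{g,n}[X,Y]+O(\delta)\big).$$
The same formula holds for $n=0$, $g\geq2$. If $\chi<0$ and at least one argument is far, $\om^\vee_{g,n}$ has order at least $\kappa\chi+1$.
\end{lemma}

\begin{proof}
This refines the argument of \cite[Theorem 8.1]{EO}. For two near points, $\om_{0,2}=d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2+O(\delta^2)$. It has order at least $1$ for a near and a far point, and at least $0$ for two far points. We argue by induction with \eqref{TR}, in which $x$ and $y$ are now exchanged. The bracket has order at least $\kappa(\chi+1)$.

At a zero of $dy$ away from $z_c$, the kernel has order at least $0$. So the residue has order at least $\kappa\chi+\kappa$.

The other zeros of $dy$ are those of $X'$, and the local involution there is that of $X$. We integrate on small circles in $\zeta$. By \eqref{local}, the denominator of the kernel is
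$$-c\,\delta^\kappa\big(Y(\zeta)-Y(\bar\zeta)+O(\delta)\big)\,dX .$$
If all arguments are near, the leading term is the recursion for $[X,Y]$. If $z_0$ is far, the numerator of the kernel gains a factor $\delta$. If another argument is far, the factor of the bracket which contains it gains a factor $\delta$. This completes the induction.

For $n=0$ we use \eqref{Fg}. At the zeros of $X'$ we may drop $\int\varphi(y)dy$ from $\Phi$, and we obtain the stated leading term. The poles of $\om^\vee_{g,1}$ at the other zeros of $dy$ come only from the residues at those zeros in \eqref{TR}. For $g\geq2$, each term of the bracket there has a factor with $\chi<0$ and a far argument. So these zeros contribute at order at least $\kappa(2-2g)+1$.
\end{proof}

\begin{lemma}\label{lemA}
Let $\chi=2-2g-n\leq0$ and $(g,n)\neq(1,0)$. For near arguments,
$$\cA_{g,n}=(c\,\delta^\kappa)^\chi\big(\om_{g,n}[X,Y]+O(\delta)\big).$$
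\end{lemma}

\begin{proof}
By lemma \ref{lemvee}, it is enough to show that the terms \eqref{swapterm} with $k\geq1$ have order at least $\kappa\chi+1$.

At a near point, $dx$ and $dy$ are both $\delta^q$ times a non-vanishing form. So $\partial_x$ and $\partial_y$ lower the order by at most $q$, and $G_e$ has order at least $\kappa(2-2h_e-m_e)-q(m_e+r_e)$. The exception is a factor $\partial_y^{r_e}x$ coming from $\om^\vee_{0,1}$. Its order is at least $q-qr_e$, which is smaller by $p-q$.

If there are $l$ such factors, \eqref{swapcount} shows that the term has order at least
$$\kappa\chi+(p-q)(k-l).$$
It remains to see that $k>l$. This is clear for $l=0$. Each exceptional factor has $m_e+r_e\geq3$. For $n=1$ this gives $k\geq3l-1$. For $n\geq2$, the other factors connect all the points and so have at least $n$ arguments, which gives $k\geq3l$.
\end{proof}

\subsection{Derivatives}

On a fixed small circle around $z_c$, define for $q\nmid k$ the periods
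\begin{equation}
\tau_k=-\ci(y-y_*)^{-k/q}\,x\,dy .
\end{equation}
The term $\varphi(y)$ of $x$ does not contribute. At the critical curve, with $y_*=y_0$, we have $\tau_k=0$ for $k<\kappa$ and $\tau_\kappa=qc$. Since $\partial\tau_p/\partial y_*=\frac pq\tau_\kappa\neq0$, the equation $\tau_p=0$ defines $y_*$ as an analytic function of the curve. We make this choice.

Substitute \eqref{local} and shrink the contour to a large fixed circle in $\zeta$. Comparison with \eqref{times} gives
\begin{equation}\label{tauT}
y_*=y_0+\delta^q\big(\eta+O(\delta)\big),\qquad\tau_k=c\,\delta^{\kappa-k}\big(T_k+O(\delta)\big),\quad k\in\cK .
\end{equation}
By lemma \ref{lemT}(a), we may use the functions $\delta^{k-\kappa}\tau_k$, $k\in\cK$, as coordinates in place of $(A,B)$, up to $\delta=0$.

The variation of a period is
\begin{equation}\label{taudot}
\dot\tau_k=-\ci(y-y_*)^{-k/q}\,\Theta+\frac kq\,\tau_{k+q}\,\dot y_* ,
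\end{equation}
and the case $k=p$ determines $\dot y_*$. Thus \emph{$\dot y_*$ and the $\dot\tau_k$'s are linear in $\Theta$, with coefficients analytic at the critical curve.}

\begin{lemma}\label{lemnabla}
On functions of the curve and on forms with near arguments, $\nabla_f$ lowers the order by at most $\kappa-1$.
\end{lemma}

\begin{proof}
We keep $\delta$ fixed, and check that all components of the vector field $\nabla_f$ have order at least $1-\kappa$. They will be bounded linear functions of $f$. Here $\Theta=d[f(y)]_{>0}$ is analytic.

First, $\nabla_f(\delta^{k-\kappa}\tau_k)$ has order at least $k-\kappa$, by \eqref{taudot}.

Next, $\dot y$ at fixed $z$ is the polynomial in $1/z$ which equals $-\Theta/dx$ at the zeros of $dy$. At the $q-1$ zeros close to $z_c$ these values have order at least $1-p$, and at the others at least $0$. The mutual distances of the former zeros are of size $\delta$. By Lagrange interpolation, $\dot\alpha$ has order at least $1-p-(q-2)=3-\kappa$. So does $\dot\gamma$, since $\dot x=(\Theta+\dot y\,dx)/dy$ on $|z|=\rho$. Hence so does $\dot\sigma$.

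Finally, at a near point with $x$ fixed, $\dot y=-\Theta/dx$ has order at least $1-q$. So the variation of
$$\delta^{-q}(y-y_*)=X(\zeta)-\eta+O(\delta)$$
has order at least $1-2q>1-\kappa$. Since $X'(\zeta)\neq0$, the two previous steps show that $\dot\zeta$ has order at least $1-\kappa$.
\end{proof}

An edge lowers $\chi_u$ by one, which would normally cost $\delta^{-\kappa}$. The lemma says that it costs only $\delta^{1-\kappa}$. This is the reason for universality.

\begin{proposition}\label{propirr}
Let $n\geq1$ or $g\geq2$, and take near arguments. In theorem \ref{thgraphs}, the graphs other than the single black vertex contribute $O(\delta^{\kappa(2-2g-n)+1})$ in total.
\end{proposition}

\begin{proof}
Consider a black vertex $u$ of a reduced graph, of genus $h$, with labels $I$ and with $k\geq1$ edges. We claim that its weight has order at least $\kappa\chi_u+1$, unless $(h,I,k)=(0,\emptyset,2)$. By lemma \ref{lemnabla}, it suffices to check the smallest $k$ in each case.
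\begin{itemize}
\item If $I\neq\emptyset$ and $(h,|I|)\neq(0,1)$, the case $k=1$ follows from lemmas \ref{lemA} and \ref{lemnabla}.
\item If $(h,|I|)=(0,1)$, the weight for $k=1$ is $-d[f(y)]_{>0}$. It has order at least $1$, because $dw=\delta\,d\zeta$.
\item If $I=\emptyset$ and $h\geq1$, the weight for $k=1$ is \eqref{der1}. The contour consists of far points, so the order is at least $\kappa(1-2h)+1$.
\item If $I=\emptyset$ and $h=0$, the weight for $k=2$ is analytic by \eqref{der2}. So for $k=3$ it has order at least $1-\kappa$.
\end{itemize}
White weights are bounded, and so are the sums over chains, by \eqref{half}. In particular every vertex of a graph with an edge is $O(\delta^{\kappa\chi_u})$, and it gains a factor $\delta$ unless it is unlabelled, bivalent and of genus $0$. A graph made only of the latter vertices has $(g,n)=(1,0)$, which is excluded. We conclude by \eqref{euler}.

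The only graph left is the single white vertex. It is bounded, and it occurs for $n=0$, $g\geq2$, where $\kappa(2-2g)+1<0$.
\end{proof}

\subsection{Scaling fields}

So far the limit is described by parameters of the spectral curve, which are singular functions of the couplings. We now express it in terms of the couplings themselves.

We regard $a,b,c,\tau_k$ as functions on $\cQ$, near the critical point. The set $\cC=\{a=b=0\}$ is a submanifold of codimension $|\cK|$. It projects submersively to the space of $U$'s, because $(a,b)$ have independent differentials on $\cP$.

\begin{lemma}
The restriction of $\Pi$ to $\cC$ is an immersion.
\end{lemma}

\begin{proof}
Take a vector tangent to $\cC$ with $\dot\lambda=0$. By lemma \ref{lemlin}, $\Theta=0$, and so $\dot y_*=0$. On $\cC$ we have $y=y_*+w^q$. Therefore $\dot y$ at fixed $z$ vanishes to order $q-1$ at $w=0$. Since $\Theta=0$, it also vanishes at the other zeros of $dy$. This makes $d+1$ zeros, so $\dot y=0$, and then $\dot x=0$.
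\end{proof}

We can thus choose linear functions of $\lambda$, including all the coefficients of $U$, which form a coordinate system on $\cC$. From now on $\sigma$ denotes these functions. Then $(a,b,\sigma)$ are coordinates on $\cQ$, and orders are defined by \eqref{blow} as before. Let $c(\sigma)$ be the restriction of $c$ to $\cC$.

\begin{proposition}\label{propt}
There are analytic functions $t_k$, $k\in\cK$, near $\lambda_c$, such that $(t,\sigma)$ is a coordinate system on $\Lambda$ and
\begin{equation}\label{tT}
t_k\circ\Pi=\delta^{\kappa-k}\big(T_k(A,B)+O(\delta)\big).
\end{equation}
\end{proposition}

\begin{proof}
Lift the constant vector field $\partial_s$ from $\Lambda$ to $\cQ^{\rm reg}$. Let $\mathcal R$ be the ring of analytic germs $G$ on $\cQ$, at the critical point, such that $\partial_sG$ is also analytic there. It contains all analytic functions of $\lambda$. By \eqref{taudot} and lemma \ref{lemlin}, it contains the $\tau_k$'s.

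At the critical point $U=0$, so the form associated with $\partial_s$ is $\Theta=dz/z$. As $\tau_{q+1}=0$ there, \eqref{taudot} gives
$$\partial_s\tau_1=-\Res_{z=z_c}\frac{dz}{z\,w}\neq0 .$$
Write $\partial_s$ in the coordinates $(\delta^{k-\kappa}\tau_k,\sigma)$. We obtain
\begin{equation}\label{ds}
\delta^{\kappa-1}\partial_s=h(\sigma)\frac{\partial}{\partial T_1}+O(\delta),\qquad h(\sigma)\neq0 .
\end{equation}

Let $G\in\mathcal R$ have order at least $\ell$, with $0\leq\ell\leq\kappa-1$. Then $G=\delta^\ell(G_\ell+O(\delta))$, where $G_\ell$ is a homogeneous polynomial of weight $\ell$ in $(A,B)$, with coefficients analytic in $\sigma$. By \eqref{ds},
$$\partial_sG=\delta^{\ell+1-\kappa}\Big(h(\sigma)\frac{\partial G_\ell}{\partial T_1}+O(\delta)\Big).$$
As $\delta\to0$, the left hand side tends to a function of $\sigma$ alone. So $\partial G_\ell/\partial T_1$ does not depend on $(A,B)$. By lemma \ref{lemT}(c), $G_\ell$ is a polynomial in the $T_k$'s. Its coefficients are analytic in $\sigma$, because the monomials in the $T_k$'s are linearly independent. Subtract from $G$ the same polynomial in the $\tau_k/c(\sigma)$. By \eqref{tauT}, we get an element of $\mathcal R$ of order at least $\ell+1$.

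Iterating this for each coordinate of $\lambda$, we find an analytic map $P$ such that
\begin{equation}\label{P}
\Pi=P(\tau,\sigma)+O(\delta^\kappa),\qquad\tau=(\tau_k)_{k\in\cK}.
\end{equation}

Let us show that $dP$ is invertible at the critical point. By \eqref{taudot} and lemma \ref{lemlin}, $d\tau=C\,d\Pi$ for an analytic matrix $C$. The derivative $\partial/\partial\tau_k$, taken in the coordinates $(\tau,\sigma)$, lowers the order by at most $\kappa-k<\kappa$. Apply it to \eqref{P} and let $\delta\to0$. We get $C\,\partial_\tau P={\rm Id}$ and $\sigma(\partial_\tau P)=0$. Restricting \eqref{P} to $\cC$ gives $\sigma(\partial_\sigma P)={\rm Id}$. These three relations show that $dP$ is injective, and therefore invertible.

Define $c(\sigma)\,t_k$ to be the $\tau_k$-component of $P^{-1}$. Then $(t,\sigma)$ are coordinates, and $c(\sigma)\,t_k\circ\Pi=\tau_k+O(\delta^\kappa)$. With \eqref{tauT}, this gives \eqref{tT}.
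\end{proof}

From \eqref{tT} and \eqref{ds} we also get $\partial t_1/\partial s=h(\sigma)\neq0$ on $\{t=0\}$.

\subsection{Multi-matrix models and the $(p,q)$ correlators}

\begin{theorem}\label{main}
Let $p>q\geq2$ be coprime, let $r\geq2$, and let $\lambda_c=(s_c,V_1^c,V_2^c,0)$ be the couplings of a $(p,q)$-critical curve. On a neighbourhood of $\lambda_c$ in the space $\Lambda$ of all $r$-matrix potentials \eqref{model}, there are analytic functions $c\neq0$ and $t_k$, $k\in\cK$, with the following properties.
\begin{enumerate}
\item[(1)] The $t_k$'s vanish at $\lambda_c$, and their differentials are independent at fixed $U$. So for every small $U$, the equations $t_k=0$ define a non-empty manifold of codimension $|\cK|$ in the space of $(s,V_1,V_2)$.

\item[(2)] Let $(X,Y)$ be a regular curve of the $(p,q)$ model. Let $\delta\neq0$ be small, and let $\lambda$ be close to $\lambda_c$, with
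\begin{equation}\label{regime}
t_k(\lambda)=\delta^{p+q-k}\,T_k(X,Y),\qquad k\in\cK .
\end{equation}
The amplitudes continue analytically from the Gaussian point to $\lambda$, along a path independent of $g$ and $n$. There is a local coordinate $\zeta$ with
$$x=x_0+c'\delta^q\big(X(\zeta)+O(\delta)\big),$$
where $c'$ is bounded away from $0$ and $\infty$, in which
\begin{equation}\label{limit}
\boxed{\ \hat\om_{g,n}=\big(c\,\delta^{p+q}\big)^{2-2g-n}\,\Big(\om_{g,n}[X,Y](\zeta_1,\dots,\zeta_n)+O(\delta)\Big)\ }
\end{equation}
whenever $n\geq1$ or $g\geq2$. For $(g,n)=(0,1)$, one first subtracts a form $\psi(x)dx$ with $\psi$ analytic on a disc of fixed radius around $x_0$.
\end{enumerate}
For each $(g,n)$, the error is uniform in $\lambda$. It is locally uniform in $(X,Y)$, and in distinct points $\zeta_i$ with $X'(\zeta_i)\neq0$.
\end{theorem}

\begin{proof}
Take the $t_k$'s of proposition \ref{propt}, and $c=c(\sigma(\lambda))$. Part (1) holds because $(t,\sigma)$ are coordinates and $\sigma$ includes $U$.

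Let $(A^0,B^0)$ be the parameters of $(X,Y)$. By \eqref{tT}, a point of $\cQ$ above $\lambda$ is found by taking $\sigma=\sigma(\lambda)$ and solving
$$T(A,B)+O(\delta)=T(A^0,B^0).$$
By lemma \ref{lemT}(a), there is a locally unique solution $(A,B)=(A^0,B^0)+O(\delta)$. This point lies in $\cQ^{\rm reg}$, so theorem \ref{thgraphs} provides the continuation. The expression of $x$ follows from \eqref{local}, with $x_0=\varphi(y_0)$ and $c'=\varphi'(y_0)$.

For $(g,n)\neq(0,1)$, the single black vertex gives the right hand side of \eqref{limit} by lemma \ref{lemA}. The other graphs enter the error term by proposition \ref{propirr}.

For $(g,n)=(0,1)$ there is only one reduced graph, so $\hat\om_{0,1}=y\,dx$. With $\psi=\varphi^{-1}$, equation \eqref{local} gives $y=\psi(x)+(c/c')\,\delta^p(Y+O(\delta))$. This is \eqref{limit}.
\end{proof}

Thus, when $N\to\infty$ with $\hbar/(c\,\delta^{p+q})$ fixed, the term $\hbar^{2g-2+n}\hat\om_{g,n}$ tends to the term of the same topology in the $(p,q)$ model.

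\begin{remark}
The set $\cD$ can be chosen to contain any given path in $\cP$ from the Gaussian curve to the critical one. So the theorem applies to the deformation of whichever branch is used for the 2-matrix model. It does not assert that this singularity is the one closest to the origin, which is a separate question already for $U=0$.
\end{remark}

\section{Consequences}

\subsection{Arbitrary potentials}

The smallness of $U$ can be absorbed in the choice of $s$.

\begin{corollary}
Consider any polynomial potential in $r\geq2$ matrices, made of a non-degenerate quadratic form and arbitrary terms of degree at least $3$. There are two complex linear combinations $M_1,M_2$ of the matrices with the following property. For every coprime $p>q\geq2$, one can tune $s$ and two added polynomials $V_1(M_1),V_2(M_2)$ so that the model has the scaling limits \eqref{limit}.
\end{corollary}

\begin{proof}
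A linear change of variables brings the quadratic form to that of \eqref{model}. Let $U$ be the remaining part. The substitution $M_a\to\epsilon M_a$ identifies the models with couplings
$$\big(\epsilon^2s,\ \epsilon^2V_i(\cdot/\epsilon),\ U\big)\qquad\text{and}\qquad\big(s,\ V_i,\ \epsilon^{-2}U(\epsilon\,\cdot)\big).$$
Since $\epsilon^{-2}U(\epsilon\,\cdot)\to0$, theorem \ref{main} applies for small $\epsilon$, with the critical curve constructed after definition \ref{defcrit}.
\end{proof}

\subsection{The limit $s\to s_c$}

Let $(X,Y)$ be a regular curve with $T_1\neq0$ and $T_k=0$ for $k>1$. For $q=2$, lemma \ref{lemT}(b) provides one. For the unitary series $p=q+1$ one can take the Chebyshev polynomials, for which $pYX'-qXY'$ is a non-zero constant.

\begin{corollary}
Let $(s_*,V_1,V_2,U)$ be a point of the critical manifold close to $\lambda_c$, and vary $s$ alone. Then \eqref{limit} holds as $s\to s_*$, with $\delta^{p+q-1}\sim C(s-s_*)$ for some $C\neq0$. In particular, for $g\geq2$,
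$$\hat F_g=\Big(C'(s-s_*)^{\frac{p+q}{p+q-1}}\Big)^{2-2g}\big(F_g[X,Y]+o(1)\big),$$
where $C'\neq0$ does not depend on $g$.
\end{corollary}

\begin{proof}
Define $\delta$ by $t_1=\delta^{\kappa-1}T_1(X,Y)$, and recall that $\partial t_1/\partial s\neq0$. For $k>1$ we have $t_k=O(s-s_*)$, so $\delta^{k-\kappa}t_k=O(\delta)$. Hence \eqref{regime} holds for a curve at distance $O(\delta)$ from $(X,Y)$, and we use the uniformity in theorem \ref{main}.
\end{proof}

These are the exponents of a string susceptibility $\gamma_{\rm string}=-2/(p+q-1)$, independently of $U$. For $q=2$ they agree with those of the 1-matrix model in \cite{BE}.

\subsection{Mixed traces}

Let $\partial_w$ be the derivative with respect to the coefficient of a word $w$ in $U$. It inserts $\hbar^{-1}\tr w(M_1,\dots,M_r)$. At fixed $\delta$, the estimate \eqref{limit} holds uniformly on a ball around $\lambda$ whose radius is a small multiple of $|\delta|^{\kappa-1}$. By Cauchy's formula, for $g\geq2$,
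\begin{equation}
\partial_{w_1}\cdots\partial_{w_l}\hat F_g=(c\,\delta^\kappa)^{2-2g}\,\delta^{-l(\kappa-1)}\Big(\prod_{i=1}^l\partial_{w_i}t_1\cdot\frac{\partial^lF_g[X,Y]}{\partial T_1^l}+O(\delta)\Big).
\end{equation}
So, to leading order, the trace of any word is a multiple of the most relevant field of the minimal model.

\section{Conclusion}

We have shown that the $(p,q)$ double scaling limits do not depend on the solvability of the matrix model. Each of them is attained along a manifold in the space of all multi-matrix potentials, with the codimension and the exponents predicted by conformal field theory. The proof rests on two facts. The perturbation can be integrated out by an expansion which still converges at the critical point, and the planar Hessian of the 2-matrix model remains bounded there.

The smallness of $U$ is used to make that expansion converge and to keep $1-\partial_\mu^2S_0\,\nabla^2\cA_{0,0}$ invertible. When one of these properties fails, other critical behaviours may appear, as they do for strong double-trace couplings \cite{DDSW}. It also remains to prove the corresponding statement for convergent integrals, beyond the genus expansion.

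\end{document}
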